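\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cred}{\mathrm C^*_{\mathrm r}}
\newcommand*{\Cc}{\mathrm C_{\mathrm c}}
\newcommand*{\Co}{\mathrm C_0}
\newcommand*{\Cb}{\mathrm C_{\mathrm b}}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Sec}{\mathfrak S}
\newcommand*{\Cone}{\mathcal P}
\newcommand*{\Rel}{\mathcal R}
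\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Groupoid actors, cones and isomorphisms]{Groupoid actors, nonnegative cones and isomorphisms of groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the actors between two arbitrary \'etale groupoids with the nondegenerate \(^*\)-homomorphisms of their \(\Cst\)-algebras that preserve the cone of nonnegative functions. We prove that an actor that induces an isomorphism of full \(\Cst\)-algebras is a groupoid isomorphism. This answers a question of de Castro and Meyer. For reduced \(\Cst\)-algebras, the answer is positive for Hausdorff groupoids and negative in general. As an application, the bijection between proper actors and nondegenerate dynamical Cuntz--Krieger families extends from graphs to all presentations of Cuntz--Krieger type.
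\end{abstract}

\maketitle

\section{Introduction}

A groupoid \(\Cst\)-algebra does not remember its groupoid, as the two groups of order four already show. Accordingly, only some \(^*\)-homomorphisms between groupoid \(\Cst\)-algebras have a dynamical origin. These are the ones induced by \emph{actors}, the groupoid morphisms of Buneci and Stachura~\cite{BuSt}.

De Castro and Meyer~\cite{CM} describe the actors out of the groupoid~\(G_\Gamma\) of a directed graph~\(\Gamma\), and out of other groupoid models. Their main result identifies proper actors \(G_\Gamma\to H\) with nondegenerate \emph{dynamical Cuntz--Krieger families} in the \'etale groupoid~\(H\). These are the Cuntz--Krieger families in \(\Cst(H)\) that consist of characteristic functions of compact-open bisections. They also ask whether an actor \(G\to H\) that induces an isomorphism \(\Cst(G)\to\Cst(H)\) is a groupoid isomorphism. Their Theorem~3.6 treats the case where \(G\) is Hausdorff and effective.

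In this article, we describe the actors out of any \'etale groupoid in \(\Cst\)-algebraic terms, and we answer this question. The description uses the following structure.

\begin{definition}\label{def:cone}
The \emph{nonnegative cone} \(\Cone(H)\subseteq\Cst(H)\) is the closed convex cone generated by the nonnegative functions in \(\Cc(V)\) for all bisections \(V\subseteq H\). A \(^*\)-homomorphism \(\pi\colon\Cst(G)\to\Mult(\Cst(H))\) is \emph{cone-preserving} if \(\pi(\Cone(G))\cdot\Cone(H)\subseteq\Cone(H)\).
\end{definition}

If \(\pi\) takes values in \(\Cst(H)\), then the condition simply says \(\pi(\Cone(G))\subseteq\Cone(H)\). We prove two theorems for all \'etale groupoids with locally compact Hausdorff object space.
\begin{itemize}
\item Actors \(G\to H\) are in bijection with nondegenerate, cone-preserving \(^*\)-homomorphisms \(\Cst(G)\to\Mult(\Cst(H))\) (Theorem~\ref{the:cone}).
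\item An actor that induces an isomorphism \(\Cst(G)\to\Cst(H)\) is a groupoid isomorphism (Theorem~\ref{the:iso}).
\end{itemize}
The groupoids need not be Hausdorff, effective, amenable or second countable. In particular, the pair \((\Cst(G),\Cone(G))\) is a complete invariant of~\(G\).

The second theorem is sensitive to the choice of completion. For reduced \(\Cst\)-algebras, it remains true if \(G\) is Hausdorff or has amenable isotropy groups (Theorem~\ref{the:reduced}). It fails for some effective, non-Hausdorff groupoids (Proposition~\ref{pro:counter}). We do not determine exactly for which non-Hausdorff groupoids it fails.

These results strengthen the main theorem of~\cite{CM} in two directions. First, whenever \(\Cst(G)\) is the universal \(\Cst\)-algebra for relations of Cuntz--Krieger type among compact-open bisections of~\(G\), the same relations describe the proper actors out of~\(G\) (Theorem~\ref{the:presentation}). Nothing else about~\(G\) has to be known. This covers all finitely aligned higher-rank graphs. Secondly, a nondegenerate Cuntz--Krieger family is dynamical as soon as it is nonnegative (Corollary~\ref{cor:CK}). We also remove the hypothesis on subquotients from the result on inverses in \cite[Corollary~4.7]{CM}.

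Let us compare this with earlier work. For effective groupoids, \(^*\)-homomorphisms that respect the Cartan structure are described by Komura~\cite{Komura} and, using actors, by Taylor~\cite{Taylor}. Gardella and Gundelach~\cite{GG} prove related results for \(L^p\)-operator algebras of effective Hausdorff groupoids. Neshveyev \cite[Lemma~3.7]{Neshveyev} proves Theorem~\ref{the:iso} in the case where the actor is a homeomorphism on object spaces. Our task is to show that this is automatic. To do so, we use that invariant measures obstruct surjectivity, an idea that appears for topological full groups in the work of Brix and Scarparo~\cite{BrSc}. The use of a cone goes back to Kawada~\cite{Kawada}, who recovered a locally compact group from its ordered \(L^1\)-algebra.

\section{Groupoid C*-algebras and actors}

All groupoids in this article are \'etale, with locally compact Hausdorff object space. We fix two groupoids \(G\) and~\(H\) with object spaces \(X\) and~\(Y\), and we identify objects with unit arrows. We write \(G_x=s^{-1}(x)\) and \(G_x^x\) for the isotropy group at~\(x\). Bisections are always open. A bisection~\(U\) induces a homeomorphism \(\theta_U\colon s(U)\to r(U)\). For \(f\in\Cc(U)\), let \(f_s,f_r\in\Cc(X)\) be the functions obtained by transporting~\(f\) along \(s\) and~\(r\) and extending by zero.

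Let \(\Sec(G)\) be the convolution algebra spanned by the spaces \(\Cc(U)\), viewed as spaces of functions on~\(G\). Its completion in the largest \(\Cst\)-seminorm is \(\Cst(G)\). This norm is the supremum norm on each \(\Cc(U)\), so that \(\Co(U)\subseteq\Cst(G)\). The reduced \(\Cst\)-algebra \(\Cred(G)\) is defined by the regular representations~\(\lambda_x\) on \(\ell^2(G_x)\). Any element~\(a\) of \(\Cst(G)\) or \(\Cred(G)\) defines a function~\(\hat a\) on~\(G\) by
\[
\lambda_x(a)\delta_h=\sum_{g\in G_{r(h)}}\hat a(g)\,\delta_{gh},\qquad x\in X,\ h\in G_x.
\]
We have \(\hat f=f\) for \(f\in\Sec(G)\) and \(\norm{\hat a}_\infty\le\norm a\). The map \(a\mapsto\hat a\) turns products into convolution products. The states \(\omega_x(a)\defeq\hat a(x)\) for \(x\in X\) form a faithful family on \(\Cred(G)\).

An \emph{actor} \(\alpha\colon G\to H\) is a continuous left action of~\(G\) on the arrow space of~\(H\) that commutes with right translations. Its anchor map is \(\varrho\circ r\) for a continuous map \(\varrho\colon Y\to X\), and \(\alpha\) is \emph{proper} if \(\varrho\) is. If \(s(g)=\varrho(y)\), then \(g\cdot y\) denotes the \emph{arrow} in~\(H_y\) obtained by acting on the unit arrow~\(y\). We have \(g\cdot h=(g\cdot r(h))h\), and \(\alpha_g(y)\defeq r(g\cdot y)\) defines an action of~\(G\) on~\(Y\). We say that \(\alpha\) is a \emph{groupoid isomorphism} if \(g\cdot h=\Phi(g)h\) for an isomorphism of topological groupoids \(\Phi\colon G\to H\).

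We recall some facts from \cite[Section~2]{Taylor} and \cite[Proposition~3.5]{CM}. If \(U\subseteq G\) is a bisection, then so is \(U\cdot Y\subseteq H\). The actor induces a nondegenerate \(^*\)-homomorphism \(\pi_\alpha\colon\Cst(G)\to\Mult(\Cst(H))\). For \(f\in\Cc(U)\) and \(\varphi\in\Cc(Y)\), the element \(\pi_\alpha(f)\varphi\) is the function \(g\cdot y\mapsto f(g)\varphi(y)\) in \(\Cc(U\cdot Y)\). If \(\alpha\) is proper, then \(\pi_\alpha(f)\) itself belongs to \(\Cc(U\cdot Y)\). For all \(f\in\Sec(G)\) and \(h\in H_y\),
\begin{equation}\label{eq:regular}
\lambda_y(\pi_\alpha(f))\delta_h=\sum_{g\in G_{\varrho(r(h))}}f(g)\,\delta_{g\cdot h}.
\end{equation}
In particular, \(\pi_\alpha\) determines~\(\alpha\).

We shall need a Koopman representation (compare~\cite{DI}) that contains all measures on~\(Y\) at once. If \(\mu\ll\nu\) are finite Radon measures on~\(Y\), then multiplication by \((\mathrm d\mu/\mathrm d\nu)^{1/2}\) is an isometry \(L^2(\mu)\to L^2(\nu)\). The inductive limit of these Hilbert spaces is the space~\(\mathcal L\) of \emph{half-densities}. We write \(\varphi\sqrt\mu\) for the image of \(\varphi\in L^2(\mu)\) in~\(\mathcal L\). Bounded Borel functions on~\(Y\) act on~\(\mathcal L\) by multiplication. A bisection \(V\subseteq H\) acts by the partial isometry
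\[
u_V(\varphi\sqrt\mu)\defeq(\varphi\circ\theta_V^{-1})\sqrt{(\theta_V)_*(\mu|_{s(V)})}.
\]

\begin{lemma}\label{lem:Koopman}
There is a representation~\(\kappa\) of \(\Cst(H)\) on~\(\mathcal L\) with \(\kappa(f)=u_Vf_s\) for all bisections~\(V\) and all \(f\in\Cc(V)\).
\end{lemma}

\begin{proof}
We have \(u_Vu_W=u_{VW}\), \(u_V^*=u_{V^{-1}}\) and \(\varphi u_V=u_V(\varphi\circ\theta_V)\). So \(\kappa\) is a \(^*\)-representation of \(\Sec(H)\) once it is well defined, and then it extends to \(\Cst(H)\).

Let \(\sum_{i=1}^nf_i=0\) with \(f_i\in\Cc(V_i)\). Let \(B\) be an atom of the finite Boolean algebra generated by the sets \(s(V_i\cap V_j)\subseteq Y\). If \(B\not\subseteq s(V_i)\), then \((f_i)_s\) vanishes on~\(B\). For the other indices, the sets \(V_i\cap s^{-1}(B)\) are pairwise equal or disjoint. Group these indices accordingly. In each group, \(u_{V_i}1_B\) does not depend on~\(i\) and the sum of the functions \((f_i)_s\) vanishes on~\(B\). Hence \(\sum_iu_{V_i}(f_i)_s1_B=0\). Now sum over~\(B\).
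\end{proof}

\section{Actors as cone-preserving homomorphisms}

The cone \(\Cone(H)\) is closed under products, under adjoints, and under multiplication by nonnegative functions in \(\Cb(Y)\). If \(a\in\Cone(H)\), then \(\hat a\) is nonnegative and lower semicontinuous on~\(H\), because these properties hold for the generators and pass to sums and uniform limits. The function~\(\hat a\) does not determine~\(a\), however. For instance, the Kazhdan projection of an infinite group with property~(T) lies in the cone, and its function is zero. The next lemma replaces the missing injectivity.

For a Radon probability measure~\(\mu\) on~\(Y\), we define two states on \(\Cst(H)\) by
\[
\varepsilon_\mu(a)\defeq\int_Y\hat a\dd\mu,\qquad
k_\mu(a)\defeq\langle\sqrt\mu,\kappa(a)\sqrt\mu\rangle.
\]
Both restrict to~\(\mu\) on \(\Co(Y)\).

\begin{lemma}\label{lem:domination}
Let \(\omega\) be a state on \(\Cst(H)\) and let \(\mu\) be the measure that represents its restriction to \(\Co(Y)\). Then
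\[
\abs{\omega(a)-\varepsilon_\mu(a)}\le k_\mu(a)-\varepsilon_\mu(a)\qquad\text{for all }a\in\Cone(H).
\]
\end{lemma}

\begin{proof}
It suffices to treat a nonnegative function \(a\in\Cc(V)\) for a bisection~\(V\). The restriction of~\(\omega\) to \(\Co(V)\) is a complex Radon measure~\(m\) on~\(V\). Let \(\mu_r\) and~\(\mu_s\) be the pull-backs of~\(\mu\) to~\(V\) along \(r\) and~\(s\). Let \(\nu=\sqrt{\mu_r\mu_s}\) be the measure whose density is the geometric mean of their densities. Then \(k_\mu(a)=\int_Va\dd\nu\).

If \(f\in\Cc(V)\) is real, then its pointwise square is the convolution product \(f_rf\). So the Cauchy--Schwarz inequality gives
\[
\abs[\Big]{\int_Vf^2\dd m}^2\le\omega(f_r^2)\,\omega(f^*f)=\int_Vf^2\dd\mu_r\int_Vf^2\dd\mu_s.
\]
Approximating \(1_B\) in \(L^2(\abs m+\mu_r+\mu_s)\), we get \(\abs{m(B)}^2\le\mu_r(B)\mu_s(B)\) for all Borel sets \(B\subseteq V\). Hence \(\abs m\le(t\mu_r+t^{-1}\mu_s)/2\) for all \(t>0\). Passing to densities and taking the infimum over rational~\(t\) gives \(\abs m\le\nu\). On the open subset \(V\cap Y\), both \(m\) and~\(\nu\) agree with~\(\mu\). Therefore,
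\[
\abs{\omega(a)-\varepsilon_\mu(a)}=\abs[\Big]{\int_{V\setminus Y}a\dd m}\le\int_{V\setminus Y}a\dd\nu=k_\mu(a)-\varepsilon_\mu(a).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:face}
Let \(a,b\in\Cone(H)\).
\begin{enumerate}
\item If \(a+b\in\Co(Y)\), then \(a\in\Co(Y)\).
\item If \(a^*a\) and \(aa^*\) belong to \(\Co(Y)\), then \(V\defeq\{h\in H:\hat a(h)>0\}\) is a bisection and \(a\in\Co(V)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\omega\) be any state and let \(\mu\) be as in Lemma~\ref{lem:domination}.

In case~(1), the restrictions of \(\hat a\) and~\(\hat b\) to~\(Y\) are nonnegative and lower semicontinuous, and their sum is in \(\Co(Y)\). So \(\varphi\defeq\hat a|_Y\) is in \(\Co(Y)\). The functional \(k_\mu-\varepsilon_\mu\) is nonnegative on \(a\) and~\(b\) and vanishes on their sum. So it vanishes on~\(a\), and Lemma~\ref{lem:domination} gives \(\omega(a)=\varepsilon_\mu(a)=\omega(\varphi)\). Since \(\omega\) is arbitrary, \(a=\varphi\).

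In case~(2), let \(d\defeq a^*a\). The set~\(V\) is open by lower semicontinuity. All terms in the sum \(\hat d(h)=\sum_{k\in H_{r(h)}}\hat a(k)\hat a(kh)\) are nonnegative. If \(k_1,k_2\in V\) have the same range, then \(\hat d(k_1^{-1}k_2)>0\), and so \(k_1=k_2\). The same argument for \(aa^*\) shows that \(s\) is injective on~\(V\). Thus \(V\) is a bisection, \(s(V)=\{y:d(y)>0\}\), and \(\hat a=\sqrt d\circ s\) on~\(V\). So there is \(a_0\in\Co(V)\cap\Cone(H)\) with \(\hat a_0=\hat a\) and \(a_0^*a_0=d\).

The element \(c\defeq a_0^*a\) lies in \(\Cone(H)\) and satisfies \(\hat c=\hat d\). By the Cauchy--Schwarz inequality,
\[
k_\mu(c)\le k_\mu(a_0^*a_0)^{1/2}\,k_\mu(a^*a)^{1/2}=\int_Yd\dd\mu=\varepsilon_\mu(c).
\]
Lemma~\ref{lem:domination} gives \(\omega(c)=\varepsilon_\mu(c)=\omega(d)\). Hence \(c=d\), and \((a-a_0)^*(a-a_0)=2d-c-c^*=0\).
\end{proof}

\begin{theorem}\label{the:cone}
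The map \(\alpha\mapsto\pi_\alpha\) is a bijection from the set of actors \(G\to H\) onto the set of nondegenerate, cone-preserving \(^*\)-homomorphisms \(\Cst(G)\to\Mult(\Cst(H))\).
\end{theorem}

\begin{proof}
The map is injective by~\eqref{eq:regular}, and the formula for \(\pi_\alpha(f)\varphi\) shows that \(\pi_\alpha\) is cone-preserving. Conversely, let \(\pi\) be nondegenerate and cone-preserving. Taking adjoints gives \(\Cone(H)\pi(\Cone(G))\subseteq\Cone(H)\) as well. Throughout the proof, \(\varphi\) denotes a function in \(\Cc(Y)\) with \(0\le\varphi\le1\).

First we construct the anchor map. Let \(f\in\Cc(X)\) with \(0\le f\le1\). The functions \(e\in\Cc(X)\) with \(f\le e\le1\) form an approximate unit in \(\Cst(G)\). So
\[
\varphi-\pi(f)\varphi=\lim_e\pi(e-f)\varphi\in\Cone(H).
\]
Lemma~\ref{lem:face}.(1) implies \(\pi(f)\varphi\in\Co(Y)\). Thus \(\pi\) restricts to a nondegenerate \(^*\)-homomorphism \(\Co(X)\to\Cb(Y)\). It has the form \(f\mapsto f\circ\varrho\) for a continuous map \(\varrho\colon Y\to X\).

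Next let \(U\subseteq G\) be a bisection, let \(f\in\Cc(U)\) be nonnegative, and let \(a\defeq\pi(f)\varphi\in\Cone(H)\). Then \(a^*a=\varphi^2\cdot(f_s\circ\varrho)^2\in\Co(Y)\). For nonnegative \(\psi\in\Cc(Y)\),
\[
\psi aa^*\psi+\psi\pi(f)(1-\varphi^2)\pi(f^*)\psi=\psi\pi(ff^*)\psi\in\Co(Y),
\]
and both summands belong to \(\Cone(H)\). So \(\psi aa^*\psi\in\Co(Y)\). Letting \(\psi\) run through an approximate unit gives \(aa^*\in\Co(Y)\). By Lemma~\ref{lem:face}.(2), \(a\in\Co(V_{f,\varphi})\) for the bisection \(V_{f,\varphi}\defeq\{\hat a>0\}\). The value of~\(a\) at an arrow in \(V_{f,\varphi}\) with source~\(y\) is \(f_s(\varrho(y))\varphi(y)\), and \(s(V_{f,\varphi})\) is the set where this number is positive.

Now let \(g\in G\) and \(y\in Y\) satisfy \(s(g)=\varrho(y)\). Choose \(U\), \(f\) and~\(\varphi\) as above with \(f(g)>0\) and \(\varphi(y)>0\). Let \(c(g,y)\) be the arrow in \(V_{f,\varphi}\) with source~\(y\). Then
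\begin{equation}\label{eq:c}
\lambda_{s(h)}(\pi(f))\delta_h=f(g)\,\delta_{c(g,y)h}\qquad\text{whenever }r(h)=y.
\end{equation}
So \(c(g,y)\) does not depend on~\(\varphi\). Let \(f'\in\Cc(U')\) be another choice for~\(f\). Pick \(\psi\in\Cc(s(U\cap U'))\) with \(\psi(s(g))=1\). Then \(ff'_s\psi=f'f_s\psi\) in \(\Sec(G)\). Applying \(\lambda_y\circ\pi\) and evaluating on~\(\delta_y\) shows that \(f\) and~\(f'\) give the same arrow \(c(g,y)\). The map~\(c\) is continuous because it is given locally by the inverse of \(s|_{V_{f,\varphi}}\).

Define \(g\cdot h\defeq c(g,r(h))h\). This is continuous and commutes with right translations. Equation~\eqref{eq:c} for \(f\in\Cc(X)\) shows that units act trivially. The identity \(\pi(\psi)\pi(f)=\pi(\psi f)\) for nonnegative \(\psi\in\Cc(X)\) gives \(\varrho(r(g\cdot h))=r(g)\). The identity \(\pi(f_1)\pi(f_2)=\pi(f_1f_2)\) gives \(g_1\cdot(g_2\cdot h)=(g_1g_2)\cdot h\). So we have an actor~\(\alpha\). Finally, \(\pi(f)\varphi\) and \(\pi_\alpha(f)\varphi\) are the same element of \(\Co(U\cdot Y)\) for all \(f\) and~\(\varphi\) as above. Hence \(\pi=\pi_\alpha\).
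\end{proof}

Nondegeneracy is needed here. If \(H=\{1,g\}\) is the group of order two, then the projection \((1+g)/2\) defines a cone-preserving \(^*\)-homomorphism \(\C\to\Cst(H)\) that does not take values in \(\Co(Y)\).

\section{Actors that induce isomorphisms}

\begin{theorem}\label{the:iso}
Let \(G\) and~\(H\) be \'etale groupoids with locally compact Hausdorff object spaces. If an actor \(\alpha\colon G\to H\) induces an isomorphism \(\Cst(G)\to\Cst(H)\), then \(\alpha\) is a groupoid isomorphism.
\end{theorem}

We arrange the proof so that most of it also applies to reduced \(\Cst\)-algebras. In the next four lemmas, \(\pi\colon A\to B\) is an isomorphism induced by~\(\alpha\), where \((A,B)\) is either \((\Cst(G),\Cst(H))\) or \((\Cred(G),\Cred(H))\).

For \(x\in X\), let \(F_x\defeq\varrho^{-1}(x)\). The restriction of the state \(\omega_x\circ\pi^{-1}\) to \(\Co(Y)\) is a Radon probability measure, which we denote by~\(\mu_x\). For \(y\in F_x\), let
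\[
N_y\defeq\{g\in G_x:g\cdot y=y\}.
\]
This is a subgroup of~\(G_x^x\), and \(N_{\alpha_g(y)}=gN_yg^{-1}\). By~\eqref{eq:regular},
\begin{equation}\label{eq:Ny}
\omega_y(\pi(f))=\sum_{g\in N_y}f(g)\qquad\text{for all }f\in\Sec(G).
\end{equation}

\begin{lemma}\label{lem:invariant}
The map~\(\varrho\) is proper. The measure~\(\mu_x\) is concentrated on~\(F_x\) and invariant under~\(G_x^x\).
\end{lemma}

\begin{proof}
For each \(b\in B\), the function \(\hat b|_Y\) vanishes at infinity. Taking \(b=\pi(\psi)\) shows that \(\psi\circ\varrho\in\Co(Y)\) for all \(\psi\in\Co(X)\). So \(\varrho\) is proper. Since \(\int\psi\circ\varrho\dd\mu_x=\psi(x)\), compact sets disjoint from~\(F_x\) are \(\mu_x\)-null. Hence \(\mu_x(F_x)=1\).

Let \(g\in G_x^x\) and choose a bisection~\(U\) and \(f\in\Cc(U)\) with \(f(g)=1\). Then
\[
\omega_x(f^*af)=\langle\delta_g,\lambda_x(a)\delta_g\rangle=\omega_x(a)\qquad\text{for all }a\in A.
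\]
Take \(a=\pi^{-1}(\varphi)\) for \(\varphi\in\Co(Y)\). The element \(\pi(f)^*\varphi\pi(f)\) belongs to \(\Co(Y)\) and restricts to \(\varphi\circ\alpha_g\) on~\(F_x\). So \(\int\varphi\circ\alpha_g\dd\mu_x=\int\varphi\dd\mu_x\).
\end{proof}

\begin{lemma}\label{lem:free}
If \(\mu_x\) is the point mass at~\(y\), then the map \(G_x\to H_y\), \(g\mapsto g\cdot y\), is injective.
\end{lemma}

\begin{proof}
If \(g_1\cdot y=g_2\cdot y\), then \(r(g_1)=r(g_2)\) and \(g_1^{-1}g_2\in N_y\). So we must show that \(N_y\) is trivial. Let \(g\in N_y\) and choose a bisection~\(U\) and \(f\in\Cc(U)\) with \(f(g)=1\). The set \(Y\cap(U\cdot Y)\) is an open neighbourhood of~\(y\). Choose \(\varphi\in\Cc(Y)\) supported in it with \(\varphi(y)=1\). Then \(\pi(f)\varphi\) belongs to \(\Cc(Y)\) and has the value~\(1\) at~\(y\).

The state \(\omega\defeq\omega_x\circ\pi^{-1}\) is evaluation at~\(y\) on \(\Co(Y)\). So \(\omega(b\varphi)=\omega(b)\) for all \(b\in B\) by the Cauchy--Schwarz inequality. Hence \(f(x)=\omega(\pi(f))=\omega(\pi(f)\varphi)=1\). Thus \(U\) contains both \(g\) and the unit~\(x\), which forces \(g=x\).
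\end{proof}

\begin{lemma}\label{lem:fibre}
Let \(\mu_x\) be the point mass at~\(y\). In the reduced case, assume also that \(G_x^x\) is amenable. Then \(F_x=\{y\}\).
\end{lemma}

\begin{proof}
The group~\(G_x^x\) fixes~\(y\) by Lemma~\ref{lem:invariant}. So \(g\mapsto g\cdot y\) is a group homomorphism \(G_x^x\to H_y^y\). Let \(z\in F_x\) and let \(K\subseteq H_y^y\) be the image of~\(N_z\). The algebra \(\Sec(H)\) acts on \(\ell^2(H_y/K)\) by left convolution, and the coset~\(K\) gives the vector state
\[
\omega_K(b)=\sum_{k\in K}b(k),\qquad b\in\Sec(H).
\]
This extends to a state on~\(B\). In the full case, this is clear. In the reduced case, \(K\) is amenable, and \(\omega_K\) is the pointwise limit of the vector states of~\(\lambda_y\) given by normalised characteristic functions of F\o lner sets in~\(K\).

By Lemma~\ref{lem:free}, an arrow \(g\in G_x\) satisfies \(g\cdot y\in K\) if and only if \(g\in N_z\). So \eqref{eq:regular} and~\eqref{eq:Ny} give
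\[
\omega_K(\pi(f))=\sum_{g\in N_z}f(g)=\omega_z(\pi(f))\qquad\text{for all }f\in\Sec(G).
\]
Since \(\pi\) is surjective, \(\omega_K=\omega_z\). Restricting to \(\Co(Y)\) gives \(y=z\).
\end{proof}

For full \(\Cst\)-algebras, the following last step is \cite[Lemma~3.7]{Neshveyev}.

\begin{lemma}\label{lem:finish}
If \(\varrho\) is bijective, then \(\alpha\) is a groupoid isomorphism.
\end{lemma}

\begin{proof}
Since \(\varrho\) is proper, it is a homeomorphism. So \(\Phi(g)\defeq g\cdot\varrho^{-1}(s(g))\) defines a continuous functor \(G\to H\) with \(g\cdot h=\Phi(g)h\). It is a local homeomorphism because \(s\circ\Phi=\varrho^{-1}\circ s\). Each~\(\mu_x\) is a point mass because \(F_x\) is a point. So \(\Phi\) is injective by Lemma~\ref{lem:free}. By~\eqref{eq:regular}, the function associated to \(\pi(a)\) vanishes outside \(\Phi(G)\) for all \(a\in A\). Since \(\pi\) is surjective, so is~\(\Phi\).
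\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:iso}]
Fix \(x\in X\) and write \(\mu=\mu_x\) and \(F=F_x\). Let \(U\subseteq G\) be a bisection and \(f\in\Cc(U)\). If \(x\notin s(U)\), then \(\kappa(\pi(f))\sqrt\mu=0\). Otherwise, let \(g\in U\) be the arrow with source~\(x\). Then
\[
\kappa(\pi(f))\sqrt\mu=f(g)\sqrt{(\alpha_g)_*\mu}.
\]
If \(r(g)=x\), this is \(f(g)\sqrt\mu\) by Lemma~\ref{lem:invariant}. If \(r(g)\ne x\), then \((\alpha_g)_*\mu\) gives measure zero to~\(F\). In all cases, \(1_F\kappa(\pi(f))\sqrt\mu\in\C\sqrt\mu\).

The elements \(\pi(f)\) span a dense subspace of \(\Cst(H)\). So \(1_F\kappa(b)\sqrt\mu\in\C\sqrt\mu\) for all \(b\in\Cst(H)\). Taking \(b\in\Co(Y)\) shows that all functions in \(\Co(Y)\) are constant \(\mu\)-almost everywhere. Thus \(\mu\) is a point mass. By Lemma~\ref{lem:fibre}, \(F_x\) is a single point. As \(x\) is arbitrary, Lemma~\ref{lem:finish} applies.
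\end{proof}

Theorems \ref{the:cone} and~\ref{the:iso} combine to the following statement, in which nothing is assumed about the inverse map.

\begin{corollary}
A \(^*\)-isomorphism \(\pi\colon\Cst(G)\to\Cst(H)\) is induced by a groupoid isomorphism if and only if \(\pi(\Cone(G))\subseteq\Cone(H)\).\qed
\end{corollary}

There is also a version for the groupoid correspondences of~\cite{AKM}.

\begin{corollary}
Let \(Z\colon G\leftarrow H\) be a groupoid correspondence. If \(\Cst(Z)\) is an imprimitivity bimodule between \(\Cst(G)\) and \(\Cst(H)\), then \(Z\) is a Morita equivalence of groupoids.
\end{corollary}

\begin{proof}
Since \(\Cst(Z)\) is full, \(s\colon Z\to Y\) is surjective. So \(Z\) is a Morita equivalence between \(H\) and the imprimitivity groupoid \(H'\defeq(Z\times_YZ)/H\), which is \'etale with the locally compact Hausdorff object space \(Z/H\). A Morita equivalence of \'etale groupoids induces an imprimitivity bimodule \cite[Theorem~2.3]{Meyer}. This identifies \(\Cst(H')\) with the compact operators on \(\Cst(Z)\). The formula \(g\cdot[z_1,z_2]\defeq[gz_1,z_2]\) defines an actor \(\alpha\colon G\to H'\), and the left action of \(\Cst(G)\) on \(\Cst(Z)\) is~\(\pi_\alpha\). By assumption, it is an isomorphism onto the compact operators. So \(\alpha\) is a groupoid isomorphism by Theorem~\ref{the:iso}.
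\end{proof}

\section{The case of reduced C*-algebras}

The representation~\(\kappa\) need not factor through \(\Cred(H)\). So the reduced case requires another argument to show that the measures~\(\mu_x\) are point masses.

\begin{theorem}\label{the:reduced}
Let \(\alpha\colon G\to H\) be an actor such that \(\pi_\alpha\) descends to an isomorphism \(\pi\colon\Cred(G)\to\Cred(H)\). If \(G\) is Hausdorff or if all its isotropy groups are amenable, then \(\alpha\) is a groupoid isomorphism.
\end{theorem}

We keep the notation of the previous section. For \(\varphi\in\Co(Y)\), we consider the variance
\[
v_\varphi(x)\defeq\min_{c\in\C}\int\abs{\varphi-c}^2\dd\mu_x=\int\abs\varphi^2\dd\mu_x-\abs[\Big]{\int\varphi\dd\mu_x}^2.
\]
The measure~\(\mu_x\) is a point mass if and only if \(v_\varphi(x)=0\) for all~\(\varphi\).

\begin{lemma}\label{lem:Folner}
Let \(x\in X\), \(\varphi\in\Co(Y)\) and \(a\in\Sec(G)\) with \(\norm{\pi(a)-\varphi}\le\eta\) in \(\Cred(H)\). Let \(R\subseteq G_x^x\) be an amenable subgroup. Assume that for \(\mu_x\)-almost all~\(y\), any \(g\in RN_yR\) with \(a(g)\ne0\) belongs to~\(R\). Then \(v_\varphi(x)\le\eta^2\).
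\end{lemma}

\begin{proof}
The function~\(a\) has finite support on~\(G_x\). Let \(c\defeq\sum_{g\in R}a(g)\). Let \(y\in F_x\) be as in the assumption and let \(w\) be the permutation representation of~\(R\) on \(\ell^2(R\cdot y)\subseteq\ell^2(H_y)\). An arrow \(g\in G_x\) maps some element of \(R\cdot y\) into \(R\cdot y\) if and only if \(g\in RN_yR\). So the compression of \(\lambda_y(\pi(a)-\varphi)\) to \(\ell^2(R\cdot y)\) is \(\sum_{g\in R}a(g)w_g-\varphi\circ r\). This operator has norm at most~\(\eta\).

Let \(p\) be a finitely supported probability measure on~\(R\). Let \(\xi\in\ell^2(R\cdot y)\) be the square root of its image under \(t\mapsto t\cdot y\). Then \(\norm\xi=1\) and \(\norm{w_g\xi-\xi}^2\le\norm{gp-p}_1\). Hence
\[
\Bigl(\sum_{t\in R}p(t)\abs{c-\varphi(\alpha_t(y))}^2\Bigr)^{1/2}=\norm{(c-\varphi\circ r)\xi}\le\eta+\sum_{g\in R}\abs{a(g)}\,\norm{gp-p}_1^{1/2}.
\]
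We square this and integrate over~\(y\). Since \(\mu_x\) is \(R\)-invariant, the left-hand side becomes \(\int\abs{c-\varphi}^2\dd\mu_x\). By amenability, we may choose~\(p\) so that the sum on the right is arbitrarily small.
\end{proof}

Even for a Hausdorff groupoid, \(\Cred(G)\) may induce an exotic norm on the group algebra of an isotropy group~\cite{CN}. We avoid this by working at a generic point. There we use the theorem of Breuillard, Kalantar, Kennedy and Ozawa \cite[Theorem~4.1]{BKKO}: for a discrete group~\(L\), any tracial state on \(\Cred(L)\) vanishes on all group elements outside the amenable radical of~\(L\).

\begin{proof}[Proof of Theorem~\ref{the:reduced}]
If the isotropy groups are amenable, then Lemma~\ref{lem:Folner} applies with \(R=G_x^x\) and any \(\eta>0\). So each~\(\mu_x\) is a point mass, and Lemmas \ref{lem:fibre} and~\ref{lem:finish} finish the proof.

Now let \(G\) be Hausdorff. Then \(\hat a\) is continuous for all \(a\in\Cred(G)\). So \(x\mapsto\int\varphi\dd\mu_x\) and~\(v_\varphi\) are continuous for all \(\varphi\in\Co(Y)\). We claim that \(v_\varphi=0\). Otherwise, there are \(\eta>0\) and a nonempty open set \(O\subseteq X\) on which \(v_\varphi>\eta^2\). Choose bisections \(U_1,\dots,U_n\) and \(a\in\sum_i\Cc(U_i)\) with \(\norm{\pi(a)-\varphi}\le\eta\).

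The fixed points of~\(\theta_{U_i}\) form a closed subset of the open set \(s(U_i)\). After shrinking~\(O\), we may therefore assume that each~\(U_i\) meets~\(G_x^x\) either for all \(x\in O\) or for no \(x\in O\). The bisections \(U_i\cap s^{-1}(O)\) of the first kind generate a countable group~\(\Sigma\) of bisections, with unit element~\(O\). Evaluation at \(x\in O\) is a homomorphism from~\(\Sigma\) onto a subgroup \(L_x\subseteq G_x^x\). This subgroup contains all \(g\in G_x^x\) with \(a(g)\ne0\).

For \(b\in\C[\Sigma]\), let \(b_x\in\C[L_x]\) be its image and let \(n_b(x)\) be the norm of~\(b_x\) in \(\Cred(L_x)\). Since \(G\) is Hausdorff, two elements of~\(\Sigma\) agree over a clopen subset of~\(O\). So \(x\mapsto\norm{b_x}_2\) is locally constant, and
\[
n_b(x)=\sup\bigl\{\norm{(bb')_x}_2:b'\in\C[\Sigma],\ \norm{b'_x}_2\le1\bigr\}
\]
is lower semicontinuous. A bounded semicontinuous function on a Baire space is continuous at all points of a comeagre subset. So there is \(x\in O\) at which \(n_b\) is continuous for all \(b\in\mathbb Q(\mathrm i)[\Sigma]\). We fix this~\(x\) and define
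\[
\tau(g)\defeq\mu_x\bigl(\{y\in F_x:g\in N_y\}\bigr),\qquad g\in L_x.
\]
The sets occurring here are open in~\(F_x\). We have \(\tau(1)=1\), and \(\tau\) is conjugation invariant by Lemma~\ref{lem:invariant}. We extend~\(\tau\) linearly to \(\C[L_x]\).

Let \(b\in\mathbb Q(\mathrm i)[\Sigma]\) and \(\psi\in\Cc(O)\) with \(0\le\psi\le1\) and \(\psi(x)=1\). Let
\[
b^\psi\defeq\sum_{\gamma\in\Sigma}b(\gamma)\,(\psi\circ s)|_\gamma\in\Sec(G).
\]
In any regular representation of~\(G\), this element acts as a direct sum of zero operators and operators of left convolution by \(\psi(x')b_{x'}\) on \(\ell^2(L_{x'})\) with \(x'\in O\). So its reduced norm is at most the supremum of~\(n_b\) on the support of~\(\psi\). By~\eqref{eq:Ny}, \(\tau(b_x)=\int\omega_y(\pi(b^\psi))\dd\mu_x(y)\). Hence \(\abs{\tau(b_x)}\le\norm{b^\psi}\). Shrinking the support of~\(\psi\) to~\(x\) gives \(\abs{\tau(b_x)}\le n_b(x)\). Thus \(\tau\) extends to a tracial state on \(\Cred(L_x)\).

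It follows that \(\tau\) vanishes outside the amenable radical~\(R\) of~\(L_x\). Since \(L_x\) is countable, \(N_y\cap L_x\subseteq R\) for \(\mu_x\)-almost all~\(y\). For such~\(y\), we get \(L_x\cap RN_yR=R\). So Lemma~\ref{lem:Folner} gives \(v_\varphi(x)\le\eta^2\). This contradiction proves the claim.

Hence each~\(\mu_x\) is the point mass at some \(\sigma(x)\in F_x\). The section \(\sigma\colon X\to Y\) is continuous because \(\varphi\circ\sigma\) is continuous for all \(\varphi\in\Co(Y)\). So its image \(\{y:\sigma(\varrho(y))=y\}\) is closed. If a nonnegative \(\varphi\in\Co(Y)\) vanishes on this image, then all states~\(\omega_x\) vanish on the positive element \(\pi^{-1}(\varphi)\), and so \(\varphi=0\). Thus \(\sigma\) is surjective and \(\varrho\) is bijective. Now apply Lemma~\ref{lem:finish}.
\end{proof}

The hypotheses on~\(G\) cannot be dropped, nor replaced by effectiveness. The following construction is an effective variant of a non-Hausdorff group bundle with one nonamenable fibre (compare~\cite{KS}). The groupoid~\(H\) in it is the Hausdorff cover of~\(G\) introduced by Timmermann~\cite{Timmermann}, although we do not use this.

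\begin{proposition}\label{pro:counter}
There are second countable, effective, ample groupoids \(G\) and~\(H\) with compact object spaces and with \(H\) Hausdorff, and an actor \(G\to H\) that is not a groupoid isomorphism but induces an isomorphism \(\Cred(G)\to\Cred(H)\).
\end{proposition}

\begin{proof}
Let \(L\) be the free group on \(a,b,c\), let \(K=\langle a,b\rangle\) and \(D=L/K\). Since \(K\) is a free factor, it is malnormal. So each \(g\ne1\) fixes at most one point of~\(D\), and \(K\) acts freely on \(D\setminus\{K\}\). Let \(\overline\N=\N\cup\{\infty\}\), and form the one-point compactifications
\[
X\defeq(\N\times D)\cup\{*\},\qquad Y\defeq(\overline\N\times D)\cup\{*\}.
\]
The group~\(L\) acts on both through~\(D\). Let \(G\) and~\(H\) be the groupoids of germs of these actions. They are second countable, effective and ample. For \(g\ne1\), the interior of the set of fixed points of~\(g\) is empty or has the form \(\N\times\{d\}\) in~\(X\) and \(\overline\N\times\{d\}\) in~\(Y\). The latter set is closed, and so \(H\) is Hausdorff.

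Let \(\varrho\colon Y\to X\) be the identity on \(\N\times D\) and map all other points to~\(*\). This map is continuous and equivariant. If \(g\) acts trivially near \(\varrho(y)\), then it acts trivially near~\(y\). So \([g,\varrho(g'y)]\cdot[g',y]\defeq[gg',y]\) defines a proper actor~\(\alpha\). It is not a groupoid isomorphism because \(\varrho\) is not injective.

For both groupoids, the regular representation at a point \((n,d)\in\N\times D\) acts on \(\ell^2(\{n\}\times D)\). Summing over~\(n\) gives representations \(\sigma_G\) and~\(\sigma_H\) on \(\ell^2(\N)\otimes\ell^2(D)\) with \(\sigma_G=\sigma_H\circ\pi_\alpha\). Both induce the reduced norm. For~\(H\), this is so because \(H\) is Hausdorff and \(\N\times D\) is dense in~\(Y\). For~\(G\), we must check that \(\lambda_*\) is weakly contained in~\(\sigma_G\). This holds because \(\omega_{(n,d)}\) converges weak\(^*\) to~\(\omega_*\) for fixed~\(n\) as \(d\) leaves all finite subsets of~\(D\), since each \(g\ne1\) fixes at most one~\(d\). Hence \(\pi_\alpha\) descends to an embedding \(\Cred(G)\to\Cred(H)\).

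Let \(w\) be the permutation representation of~\(L\) on \(\ell^2(D)\) and let \(m\defeq(w_a+w_a^*+w_b+w_b^*)/4\). This operator fixes~\(\delta_K\). On the orthogonal complement of~\(\delta_K\), the group~\(K\) acts by a multiple of its regular representation. So \(m\) has norm less than~\(1\) there by Kesten's theorem~\cite{Kesten}. Thus \(m^j\) converges in norm to the projection onto \(\C\delta_K\) as \(j\to\infty\). The image of \(\Cred(G)\) contains all \(1\otimes w_g\), and hence it contains the characteristic functions of all the sets \(\overline\N\times\{d\}\). Together with \(\varrho^*\mathrm C(X)\), these separate the points of~\(Y\). So the image contains \(\mathrm C(Y)\). Since \(\mathrm C(Y)\) and~\(L\) generate \(\Cred(H)\), the embedding is surjective.
\end{proof}

\section{Generators and relations}

We now return to Cuntz--Krieger families. Let \(S\) be an inverse semigroup with zero and let \(E\) be its set of idempotents. Let \(\Rel\) be a set of pairs \((e,C)\) with \(e\in E\) and a finite subset \(C\subseteq eE\).

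\begin{definition}
A \emph{representation} of \((S,\Rel)\) in a \(\Cst\)-algebra is a map \(w\mapsto t_w\) that preserves products, adjoints and zero and satisfies \(t_e=\bigvee_{f\in C}t_f\) for all \((e,C)\in\Rel\). A \emph{dynamical representation} in~\(H\) is a family of compact-open bisections \((T_w)_{w\in S}\) whose characteristic functions form a representation in \(\Cst(H)\). It is \emph{nondegenerate} if \(\bigcup_{e\in E}T_e=Y\).
\end{definition}

It is known that actors may be described through homomorphisms of inverse semigroups of bisections (see \cite{BEM,Resende}). The new point in the next theorem is that a universal property of the \(\Cst\)-algebra suffices.

\begin{theorem}\label{the:presentation}
Let \((U_w)_{w\in S}\) be a dynamical representation of \((S,\Rel)\) in~\(G\). Assume that \(\Cst(G)\), with the elements~\(1_{U_w}\) as generators, is the universal \(\Cst\)-algebra for representations of \((S,\Rel)\). Then, for any groupoid~\(H\), the map \(\alpha\mapsto(U_w\cdot Y)_{w\in S}\) is a bijection from the proper actors \(G\to H\) onto the nondegenerate dynamical representations of \((S,\Rel)\) in~\(H\).
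\end{theorem}

\begin{proof}
We first build a groupoid~\(M\) with the asserted property by the method of Paterson and Exel (see \cite{Paterson,Exel}). Let \(\Omega\) be the space of nonzero multiplicative maps \(\chi\colon E\to\{0,1\}\) with \(\chi(0)=0\) and
\[
\chi(w^*ew)=\max_{f\in C}\chi(w^*fw)\qquad\text{for all }w\in S,\ (e,C)\in\Rel.
\]
It is locally compact, and it is covered by the compact-open sets \(D_e\defeq\{\chi:\chi(e)=1\}\). An element \(w\in S\) acts on \(D_{w^*w}\) by \((w\chi)(e)=\chi(w^*ew)\). Let \(M\defeq S\ltimes\Omega\). Its arrows are classes \([w,\chi]\) with \(\chi\in D_{w^*w}\), where \([w,\chi]=[w',\chi]\) if \(we=w'e\) for some \(e\in E\) with \(\chi(e)=1\). The bisections \(\Theta_w\defeq\{[w,\chi]:\chi\in D_{w^*w}\}\) form a nondegenerate dynamical representation. They cover~\(M\), and the sets~\(D_e\) separate the points of~\(\Omega\). So the elements \(1_{\Theta_w}\) generate \(\Cst(M)\).

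A proper actor \(\alpha\colon M\to H\) gives the nondegenerate dynamical representation \(T_w=\Theta_w\cdot Y\). This determines~\(\alpha\) because \(\pi_\alpha(1_{\Theta_w})=1_{T_w}\). Conversely, let \((T_w)\) be a nondegenerate dynamical representation in~\(H\). Then \(\varrho(y)(e)\defeq1_{T_e}(y)\) defines a continuous map \(\varrho\colon Y\to\Omega\). It is proper because \(\varrho^{-1}(D_e)=T_e\), and it intertwines \(\theta_{T_w}\) with the action of~\(w\). Let \([w,\varrho(r(h))]\cdot h\) be the unique element of \(T_wh\). This is well defined because \(T_wh=T_{we}h\) if \(r(h)\in T_e\). It is a proper actor with \(\Theta_w\cdot Y=T_w\). So \(M\) has the asserted property.

The family \((U_w)\) is nondegenerate: if \(x\notin\bigcup_eU_e\), then the state~\(\omega_x\) would vanish on the dense linear span of the elements~\(1_{U_w}\). So there is an actor \(\beta\colon M\to G\) with \(\pi_\beta(1_{\Theta_w})=1_{U_w}\). The universal property of \(\Cst(G)\) provides an inverse for~\(\pi_\beta\). By Theorem~\ref{the:iso}, \(\beta\) is a groupoid isomorphism, and it maps \(\Theta_w\) to~\(U_w\).
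\end{proof}

The rank-one case of the following corollary is \cite[Corollary~4.6]{CM}, and the regular higher-rank case is indicated in that article.

\begin{corollary}\label{cor:higher}
Let \(\Lambda\) be a finitely aligned higher-rank graph with boundary path groupoid~\(G_\Lambda\). Proper actors \(G_\Lambda\to H\) are in bijection with families of compact-open bisections \((T_\lambda)_{\lambda\in\Lambda}\) in~\(H\) whose characteristic functions form a Cuntz--Krieger \(\Lambda\)-family and such that the sets~\(T_v\) for the vertices~\(v\) cover~\(Y\).
\end{corollary}

\begin{proof}
By~\cite{FMY}, there are compact-open bisections \(Z_\lambda\subseteq G_\Lambda\) whose characteristic functions form the universal Cuntz--Krieger family and generate \(\Cst(G_\Lambda)\). Let \(S\) be the inverse semigroup generated by them and~\(\emptyset\). Let \(\Rel\) consist of all pairs \((e,C)\) with \(e=\bigcup C\).

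If \(w=\bigsqcup_{i=1}^nw_i\) with \(w,w_i\in S\), then a representation of \((S,\Rel)\) satisfies \(t_{w^*w}=\sum_it_{w_i^*w_i}\), and hence \(t_w=\sum_it_{w_i}\). Each Cuntz--Krieger relation expresses a product, a finite disjoint union, or a finite union of idempotents in~\(S\). So a representation restricts to a Cuntz--Krieger family, which determines it. Conversely, a Cuntz--Krieger family defines a \(^*\)-homomorphism on \(\Cst(G_\Lambda)\) and thus a representation. This is dynamical if the family consists of characteristic functions of compact-open bisections. Now apply Theorem~\ref{the:presentation}.
\end{proof}

Finally, let \(\Gamma\) be a directed graph. As in~\cite{CM}, our Cuntz--Krieger families satisfy \(t_e^*t_e=p_{s(e)}\) and \(t_et_e^*\le p_{r(e)}\).

\begin{corollary}\label{cor:CK}
Let \((p_v,t_e)\) be a Cuntz--Krieger \(\Gamma\)-family in \(\Cst(H)\) such that \(\sum_vp_v\) converges strictly to~\(1\). It comes from a dynamical Cuntz--Krieger family if and only if \(p_v\), \(t_e\) and \(p_{r(e)}-t_et_e^*\) belong to \(\Cone(H)\) for all vertices~\(v\) and edges~\(e\). The condition on \(p_{r(e)}-t_et_e^*\) is redundant if \(r(e)\) is regular.
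\end{corollary}

\begin{proof}
The conditions are clearly necessary. Assume them. For nonnegative \(\varphi\in\Cc(Y)\), both \(p_v\varphi\) and \(\varphi-p_v\varphi=\sum_{w\ne v}p_w\varphi\) belong to \(\Cone(H)\). By Lemma~\ref{lem:face}.(1), \(p_v\varphi\in\Co(Y)\), and hence \(p_v\in\Co(Y)\). The same lemma then gives \(t_et_e^*\in\Co(Y)\). By Lemma~\ref{lem:face}.(2), \(t_e\) is a nonnegative function in \(\Co(V)\) for a bisection~\(V\). Being a partial isometry, it is the characteristic function of a compact-open bisection. If \(r(e)\) is regular, then \(p_{r(e)}-t_et_e^*\) is a finite sum of elements \(t_ft_f^*\in\Cone(H)\).
\end{proof}

\begin{corollary}
Let \(\Gamma_1\) and~\(\Gamma_2\) be arbitrary directed graphs. If an isomorphism \(\Cst(\Gamma_1)\to\Cst(\Gamma_2)\) is induced by a dynamical Cuntz--Krieger family, then it is induced by an isomorphism \(G_{\Gamma_1}\cong G_{\Gamma_2}\). In particular, its inverse comes from a dynamical Cuntz--Krieger family as well.
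\end{corollary}

\begin{proof}
The family generates \(\Cst(G_{\Gamma_2})\). So it is nondegenerate, as in the proof of Theorem~\ref{the:presentation}. It comes from an actor by Corollary~\ref{cor:higher}, and Theorem~\ref{the:iso} applies.
\end{proof}

\begin{example}
The third condition in Corollary~\ref{cor:CK} is needed at irregular vertices. Let \(\Gamma\) have one vertex and edges indexed by~\(\N\), and let \(s_n\) be the generating isometries of \(\Cst(G_\Gamma)=\mathcal O_\infty\). The isometries \(t_n\defeq(s_{2n}+s_{2n+1})/\sqrt2\) have orthogonal ranges and belong to \(\Cone(G_\Gamma)\). Together with \(p=1\), they form a Cuntz--Krieger family that is not dynamical. Indeed, the function \(1-t_nt_n^*\) has the value \(-1/2\) on the support of \(s_{2n}s_{2n+1}^*\).
\end{example}

\end{document}
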